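# A short proof of stability in Serrin's problem for the $p$-Laplacian with convex level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zou proved that a domain is close to a ball if it carries a solution of $-\Delta_p u=f(u)$ that vanishes on the boundary, has almost constant boundary gradient, and has convex level sets near the boundary. We give a short, self-contained proof. It uses only the first variation of a symmetrization and one application of the divergence theorem. It also improves the stability exponent from $\alpha/(2\alpha+2)$ to $1/4$, where $\alpha\in(0,1]$ is the Hölder exponent of $\nabla u$.

## 1. Introduction

Let $N\ge2$, $1<p<\infty$ and $c>0$. We consider weak solutions of
$$-\Delta_pu=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
For a bounded open set $E\subset\mathbb R^N$, put $\mathcal A(E)=\min_B|E\,\Delta\,B|$, where $B$ ranges over balls of volume $|E|$.

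**Theorem 1.** *Let $s_*>0$, $L>0$ and $\alpha\in(0,1]$. Assume that:*

*(a) $\Omega\subset\mathbb R^N$ is a bounded domain, $f$ is continuous and nonnegative, and $u\in C^1(\overline\Omega)$ solves (1) with $\big||\nabla u|-c\big|\le\epsilon_0<\min\{1,c/4\}$ on $\partial\Omega$;*

*(b) $|\nabla u(x)-\nabla u(y)|\le L|x-y|^\alpha$ in $\overline\Omega$;*

*(c) $\{u>t\}$ is convex for $0\le t\le s_*$;*

*(d) $\partial\Omega$ is of class $C^1$.*

*Then*
$$\mathcal A(\Omega)\le C\epsilon_0^{1/4},$$
*where $C$ depends only on $N,p,c,L,\alpha,s_*$ and $\operatorname{diam}\Omega$.*

The main theorem of Zhang and Zou [15, Theorem 1.1] has the same hypotheses and the bound $C\epsilon_0^{\alpha/(2\alpha+2)}$. Their constant also depends on $\|u\|_{C^1}$, on a bound for $f$, and on the inradius. Since $\alpha/(2\alpha+2)\le1/4$ and $\epsilon_0<1$, Theorem 1 contains their theorem. We do not claim that $1/4$ is optimal.

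**Previous results.** Symmetry when $\epsilon_0=0$ goes back to Serrin [14]. For degenerate operators, proofs by Brock's continuous Steiner symmetrization [4] were given by Brock and Henrot [6], Brock [5], and Cao, Wei and Zhan [7].

For $p=2$, logarithmic stability is due to Aftalion, Busca and Reichel [1], and Hölder stability for semilinear equations to Ciraolo, Magnanini and Vespri [8]. For $p=2$ and constant $f$, Feldman [10] and Magnanini and Poggesi [12] obtained linear or nearly optimal estimates. The recent preprint [16] reports an almost linear rate for anisotropic $p$-Laplace problems. It appears to concern constant $f$, but we could not consult its full text. For general continuous $f$, the only proof of the Zhang–Zou theorem known to us is the original one.

**What is new.** The proof in [15] runs the symmetrization to its end, so it must show that the energy is convex along the flow. This is done by a hodograph change of variables in generic directions. The proof then compares energy with perimeter, with an error depending on $\alpha$, and invokes the stability theorem of Barchiesi, Cagnetti and Fusco [2]. Finally it locates the approximate symmetry planes, composes reflections, and averages over $SO(N)$.

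We need none of these steps. We stay at time zero and use two observations.

1. The Pólya–Szegő inequality for the integrand $(r^p-\kappa r)_+$ shows that the loss of energy dominates the loss of perimeter, with no error term (Section 4, Step 3).
2. The initial rate of perimeter loss, averaged over directions, controls $\mathcal A$ directly. This follows from the divergence theorem for one quadratic vector field (Lemma 4).

From [5, 7, 15] we keep the idea of testing the equation with a truncated symmetrization of $u$. From [15] we keep the idea of passing to the perimeter of a level set near $\partial\Omega$.

The properties of the symmetrization that we use are standard, and [15] quotes them from [4]. Section 5 proves them from an explicit formula, and a reader who accepts [4] can skip it. Beyond basic measure theory, we use only the divergence theorem, the coarea formula, the monotonicity of perimeter for convex sets, and the $L^1$ Poincaré inequality on the sphere.

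Throughout, $P$ denotes perimeter, $dS$ surface measure, $\mathbb S$ the unit sphere, and $B_r$ the open ball of radius $r$ about $0$.

## 2. The symmetrization

Fix $e\in\mathbb S$ and write $x=(x',x_N)$ with $x_N=x\cdot e$. A bounded open convex set has the form
$$K=\{x'\in\omega,\ -a(x')<x_N<b(x')\},$$
where $\omega$ is its projection and $a,b$ are concave. For $0<\tau\le1/4$, put
$$K^\tau=\{x'\in\omega,\ -(1-\tau)a-\tau b<x_N<(1-\tau)b+\tau a\}. \tag{2}$$
This set is convex. It is obtained by translating each chord parallel to $e$ by $-\tau(b-a)e$.

**Proposition 2** (Brock [4]; proved in Section 5). *The map (2) extends to a volume-preserving map $E\mapsto E^\tau$ on bounded open sets with the following property. For every compactly supported Lipschitz function $w\ge0$ there is a compactly supported Lipschitz function $w^\tau\ge0$ such that:*

*(R1) $\{w^\tau>t\}=\{w>t\}^\tau$ for all $t\ge0$;*

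*(R2) $|w^\tau-w|\le\Lambda\tau$, where $\Lambda>0$ depends only on $w$;*

*(R3) $\int G(|\nabla w^\tau|)\le\int G(|\nabla w|)$ for every convex $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$.*

## 3. Two lemmas on convex sets

In this section $K$ is a nonempty bounded open convex set with $C^1$ boundary and outer unit normal $\nu$. Let $\sigma_z$ be the reflection in the hyperplane $z^\perp$. For distinct $x,y\in\partial K$, put
$$\theta(x,y)=|\nu(x)-\sigma_{y-x}\nu(y)|=\theta(y,x).$$
This vanishes on spheres. It is a chordal version of the conformal angle used by Kusner and Sullivan [11].

If $\nu(x)\cdot e\ne0$, let $x_e$ be the other endpoint of the chord through $x$ parallel to $e$. Define
$$D_e(K)=\frac12\int_{\partial K\cap\{\nu\cdot e\neq0\}}\theta(x,x_e)^2\,dS(x),\qquad D(K)=\int_{\mathbb S}D_e(K)\,de .$$

The first lemma is the classical first variation of area.

**Lemma 3.** *We have $P(K^\tau)\le P(K)$, and $\big(P(K)-P(K^\tau)\big)/\tau\to D_e(K)$ as $\tau\to0$.*

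*Proof.* Put $Y=(-\nabla b,1)$ and $Z=(-\nabla a,1)$. On the upper graph, $\nu=Y/|Y|$ and $dS=|Y|\,dx'$. On the lower graph, $\sigma_e\nu=Z/|Z|$ and $dS=|Z|\,dx'$.

The part of $\partial K^\tau$ over $\partial\omega$ consists of segments whose lengths are radial limits of $a+b$, so its area does not depend on $\tau$. Hence
$$P(K)-P(K^\tau)=\int_\omega\Big(|Y|+|Z|-|(1-\tau)Y+\tau Z|-|(1-\tau)Z+\tau Y|\Big)dx'.$$
The integrand lies between $0$ and $2\tau|Y-Z|$, and $|Y-Z|$ is integrable. Its derivative at $\tau=0$ is
$$\Big(\frac Y{|Y|}-\frac Z{|Z|}\Big)\cdot(Y-Z)=\frac12\big(|Y|+|Z|\big)\Big|\frac Y{|Y|}-\frac Z{|Z|}\Big|^2 .$$
Dominated convergence completes the proof. ∎

**Lemma 4.** *If $\operatorname{diam}K\le d$, then for every $\eta>0$,*
$$|K|\,\mathcal A(K)\le C\big(\eta+\eta^{-2}D(K)\big),\qquad C=C(N,d).$$

*Proof.* Put the barycenter of $K$ at the origin. By convexity, $P(K)\le P(B_d)$. For $x\in\partial K$ and $y\in\overline K$, let
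$$h_x(y)=(x-y)\cdot\nu(x)\ge0$$
be the distance from $y$ to the tangent plane at $x$.

Seen from $x$, the element $dS(y)$ of $\partial K$ subtends the solid angle $h_y(x)|x-y|^{-N}dS(y)$. Each chord from $x$ corresponds to two directions $\pm e$. Changing variables from $e$ to $y=x_e$, and then exchanging the names of $x$ and $y$, we get
$$D(K)=\iint\theta^2\,\frac{h_y(x)}{|x-y|^N}\,dS(y)\,dS(x)\ \ge\ d^{-N}\iint\theta^2\,h_x(y)\,dS(y)\,dS(x). \tag{3}$$

Fix $x\in\partial K$ and a unit vector $\xi\perp\nu(x)$. Write $z=y-x$ and $h=h_x$, and consider the vector field
$$X(y)=|z|^2\sigma_z\xi=|z|^2\xi-2(\xi\cdot z)z .$$
Direct computation gives
$$\operatorname{div}X=-2N\,\xi\cdot z,\qquad X\cdot\nabla h=-2h\,\xi\cdot z .$$
In particular, $\int_K\operatorname{div}X\,dy=2N|K|\,\xi\cdot x$. For $y\in\partial K$, since $\xi\perp\nu(x)$,
$$|X(y)\cdot\nu(y)|=|z|^2\,\big|\xi\cdot\big(\sigma_z\nu(y)-\nu(x)\big)\big|\le d^2\theta(x,y).$$

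The weight $h$ in (3) is small near the tangent plane, so we cut off with $\chi=\min\{h/\eta,1\}$. The functions $\operatorname{div}(\chi X)$ and $\operatorname{div}X$ agree a.e. outside the slab $K\cap\{h<\eta\}$, whose volume is at most $d^{N-1}\eta$. In the slab both are bounded by $2(N+1)d$, because there
$$\operatorname{div}(\chi X)=-2(N+1)\frac h\eta\,\xi\cdot z.$$
The divergence theorem for $\chi X$ therefore gives
$$2N|K|\,|\xi\cdot x|\le C\eta+d^2\int_{\partial K}\chi\,\theta\,dS(y).$$

Now $\chi\theta\le\eta+\chi^2\theta^2/\eta\le\eta+h\theta^2/\eta^2$. The maximum of $|\xi\cdot x|$ over $\xi$ is $|x^T|$, where $x^T$ is the component of $x$ tangent to $\partial K$. Integrating in $x$ and using (3), we obtain
$$|K|\int_{\partial K}|x^T|\,dS\le C\big(\eta+\eta^{-2}D(K)\big). \tag{4}$$

Finally, parametrize $\partial K$ by $x=\rho(e)e$, with $\rho\in C^1(\mathbb S)$. Writing $J=(\rho^2+|\nabla\rho|^2)^{1/2}$, we have $|x^T|=\rho|\nabla\rho|/J$ and $dS=\rho^{N-2}J\,de$. If $r^N$ is the mean of $\rho^N$, then $|B_r|=|K|$. The Poincaré inequality on $\mathbb S$, applied to $\rho^N$, gives
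$$|K\,\Delta\,B_r|=\frac1N\int_{\mathbb S}|\rho^N-r^N|\,de\le C\int_{\mathbb S}\rho^{N-1}|\nabla\rho|\,de=C\int_{\partial K}|x^T|\,dS .$$
Together with (4), this proves the lemma. ∎

## 4. Proof of Theorem 1

Assume $0\in\Omega$ and put $d=\operatorname{diam}\Omega$. Extend $u$ by zero to a Lipschitz function on $\mathbb R^N$, and let $K_t=\{u>t\}$. Constants $C$ depend only on the quantities listed in the theorem.

**Step 1: the boundary layer.** Testing (1) with $(-u-k)_+$, for $k>0$, and using $f\ge0$ shows that $u\ge0$. Put
$$\delta=\big(c/(4L)\big)^{1/\alpha},\qquad s=\min\{s_*,\,c\delta/4\},\qquad \ell(x)=\operatorname{dist}(x,\Omega^c).$$

Suppose $0<\ell(x)\le\delta$. Let $y$ be a nearest boundary point and $n=(x-y)/\ell(x)$ the inner normal there. Then $\nabla u(y)\cdot n=|\nabla u(y)|\ge3c/4$. By (b), $\nabla u\cdot n\ge c/2$ on the segment $[y,x]$. Hence
$$|\nabla u(x)|\ge c/2,\qquad u(x)\ge c\,\ell(x)/2.$$

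Thus $K_s$ contains $\{\delta/2<\ell\le\delta\}$. Being convex, it contains all of $\{\ell>\delta/2\}$. In particular $u>0$ in $\Omega$. At a maximum point of $u$ the gradient vanishes, so $\ell>\delta$ there. We conclude that
$$|\nabla u|\ge c/2\ \text{ in }\Omega\setminus K_s,\qquad |K_s|\ge|B_{\delta/2}|. \tag{5}$$
For $0<t\le s$, the set $K_t$ is therefore convex with $C^1$ boundary. By the coarea formula and $P(K_r)\le P(B_d)$,
$$|\Omega\setminus K_t|\le\frac2c\int_0^tP(K_r)\,dr\le Ct. \tag{6}$$

**Step 2: the equation allows little loss of energy.** Fix $e\in\mathbb S$ and take $\Lambda$ from (R2) for $w=u$. Let $\tau$ be so small that $\gamma:=2\Lambda\tau<s$, and put
$$U=(u-\gamma)_+,\qquad V=(u^\tau-\gamma)_+,\qquad \psi_t=\mathbf 1_{K_t}-\mathbf 1_{K_t^\tau}.$$
By (R1) and (R2), $U$ and $V$ have compact support in $\Omega$, and $\psi_t$ vanishes unless $|u-t|\le\Lambda\tau$. Also
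$$\int\psi_t\,dx=0,\qquad U-V=\int_\gamma^{\max u}\psi_t\,dt.$$

Testing (1) with $V$ and using Young's inequality gives
$$p\int f(u)V=p\int|\nabla u|^{p-2}\nabla u\cdot\nabla V\le\int|\nabla V|^p+(p-1)\int_{K_\gamma^\tau}|\nabla u|^p .$$
The same relation holds with equality for $U$ and $K_\gamma$. Subtract the two, and use $\int\psi_t\,dx=0$ to insert the constants $f(t)$ and $c^p$:
$$\int|\nabla U|^p-\int|\nabla V|^p\le p\int_\gamma^{\max u}\!\!\int\big(f(u)-f(t)\big)\psi_t\,dx\,dt-(p-1)\int\big(|\nabla u|^p-c^p\big)\psi_\gamma\,dx .$$

The first term on the right is $o(\tau)$ as $\tau\to0$. Indeed, $f$ is uniformly continuous on $[0,\max u]$, and only levels with $|t-u(x)|\le\Lambda\tau$ contribute.

For the second term, $0<u\le3\Lambda\tau$ wherever $\psi_\gamma\neq0$. These points approach $\partial\Omega$ uniformly as $\tau\to0$, so $\big||\nabla u|^p-c^p\big|\le C\epsilon_0+o(1)$ there. Each chord of $K_\gamma$ moves by at most $2d\tau$, so $\int|\psi_\gamma|\le4d^N\tau$. Hence
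$$\int|\nabla U|^p-\int|\nabla V|^p\le C\epsilon_0\tau+o(\tau). \tag{7}$$

**Step 3: loss of energy dominates loss of perimeter.** Write $U=w+(u-s)_+$, where $w=\min\{U,s-\gamma\}$. By (R1),
$$w^\tau=\min\{V,s-\gamma\},\qquad V=w^\tau+\big((u-s)_+\big)^\tau .$$
The energies of $U$ and $V$ split accordingly. By (R3), the energy of the upper part does not increase. Thus the left side of (7) is at least $\int|\nabla w|^p-\int|\nabla w^\tau|^p$.

Put $\kappa=(c/2)^{p-1}$ and $G(r)=(r^p-\kappa r)_+$. Then $G$ is convex and $r^p-\kappa r\le G(r)$, with equality if $r=0$ or $r\ge c/2$. By (5), equality holds a.e. for $r=|\nabla w|$. So (R3) gives
$$\int\big(|\nabla w^\tau|^p-\kappa|\nabla w^\tau|\big)\le\int G(|\nabla w^\tau|)\le\int G(|\nabla w|)=\int\big(|\nabla w|^p-\kappa|\nabla w|\big).$$
By the coarea formula and (7),
$$\kappa\int_\gamma^s\big(P(K_t)-P(K_t^\tau)\big)dt=\kappa\int\big(|\nabla w|-|\nabla w^\tau|\big)\le C\epsilon_0\tau+o(\tau).$$
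Divide by $\tau$ and let $\tau\to0$. Lemma 3 and Fatou's lemma yield $\int_0^sD_e(K_t)\,dt\le C\epsilon_0$. Integrating over $e$, we get
$$\int_0^sD(K_t)\,dt\le C\epsilon_0. \tag{8}$$

**Step 4: conclusion.** Let $0<\eta\le s$. By (8), there is $t\in(0,\eta)$ with $D(K_t)\le C\epsilon_0/\eta$. Lemma 4, (5) and (6) give
$$\mathcal A(\Omega)\le\mathcal A(K_t)+2|\Omega\setminus K_t|\le C\big(\eta+\epsilon_0\eta^{-3}\big).$$
Take $\eta=s\epsilon_0^{1/4}$ if $\epsilon_0>0$, and let $\eta\to0$ if $\epsilon_0=0$. ∎

**Remark.** The same proof applies to $-\operatorname{div}\big(g(|\nabla u|)\nabla u/|\nabla u|\big)=f(u)$, where $g\in C([0,\infty))\cap C^1((0,\infty))$ is strictly increasing and $g(0)=0$. Put $\Phi(r)=\int_0^rg$. In Step 2, use Young's inequality in the form $g(r)r'\le\Phi(r')+rg(r)-\Phi(r)$. In Step 3, use $G(r)=(\Phi(r)-\kappa r)_+$ with $\kappa=2\Phi(c/2)/c$.

## 5. An elementary proof of Proposition 2

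We build the map from F. Riesz's rising sun lemma [13]. We do not need it to coincide with Brock's map on nonconvex sets.

That the "smoothing" property (11) below implies (R3) is a general principle of Bianchi, Gardner, Gronchi and Kiderlen [3]. We derive it directly, using the observation of Crandall and Tartar [9] that monotone measure-preserving maps are $L^1$ contractions.

**Sets on the line.** For $\lambda>1$ and a bounded open set $E\subset\mathbb R$, let
$$T_\lambda E=\{y:\ \lambda\,|E\cap(y,z)|>z-y\ \text{ for some }z>y\}.$$
This is an open set containing $E$. The map $T_\lambda$ is monotone, and it commutes with translations and with bounded increasing unions. It stretches an interval by the factor $\lambda$, keeping the right endpoint fixed. Every $y\in T_\lambda E$ is within distance $(\lambda-1)|E|$ of $E$, because $|(y,z)\setminus E|<(\lambda-1)|E|$. We claim that
$$|T_\lambda E|=\lambda|E|,\qquad T_\lambda E+T_\lambda I\subset T_\lambda(E+I) \tag{9}$$
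for every bounded open interval $I$.

For the first claim, put $\varphi(y)=\lambda|E\cap(-\infty,y)|-y$. Then $y\in T_\lambda E$ exactly when $\varphi(z)>\varphi(y)$ for some $z>y$. Let $(y_1,y_2)$ be a component of $T_\lambda E$. Since $y_1\notin T_\lambda E$, we have $\varphi(y_2)\le\varphi(y_1)$. For $y\in(y_1,y_2)$, a maximum point of $\varphi$ on $[y,\infty)$ lies outside $T_\lambda E$, hence in $[y_2,\infty)$. Since $y_2\notin T_\lambda E$, this gives $\varphi(y)\le\varphi(y_2)$. Therefore $\varphi(y_1)=\varphi(y_2)$, that is, $y_2-y_1=\lambda|E\cap(y_1,y_2)|$. Now sum over the components.

For the second claim, we may assume $I=(-r,0)$, so that $T_\lambda I=(-\lambda r,0)$. Take $y\in T_\lambda E$, a corresponding $z$, and $0<k<r$. Put $F=E\cap(y,z)$. The set $(E+I)\cap(y-\lambda k,z)$ contains $F$ and the disjoint interval $(\inf F-k,\inf F)$. So $\lambda$ times its measure exceeds $z-y+\lambda k$. Thus $y-\lambda k\in T_\lambda(E+I)$, which proves (9).

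Let $T'_\mu E=-T_\mu(-E)$ be the mirror-image operation, and define
$$E^\tau=(1-2\tau)\,T'_\mu T_\lambda E,\qquad\lambda=\frac{1-\tau}{1-2\tau},\quad\mu=\frac1{1-\tau}.$$
By (9), $|E^\tau|=|E|$. Since $\lambda-1=(\mu-1)\lambda$, the map $T'_\mu T_\lambda$ extends an interval equally at both ends. So $I\mapsto I^\tau$ preserves the length of an interval and multiplies its midpoint by $1-2\tau$, as in (2). In particular it fixes symmetric intervals, and (9) gives
$$E^\tau+(-r,r)\subset\big(E+(-r,r)\big)^\tau. \tag{10}$$

The set $E^\tau$ contains $(1-2\tau)E$ and lies within distance $(1-2\tau)(\lambda\mu-1)|E|=2\tau|E|$ of it. Hence, if $E\subset(-R,R)$, each of $E$ and $E^\tau$ lies within distance $6R\tau$ of the other.

**Sets and functions in $\mathbb R^N$.** Apply this map on every line parallel to $e$. The resulting map is monotone and commutes with bounded increasing unions. The sections of $B_r$ are symmetric intervals, so (10) and monotonicity give
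$$E^\tau+B_r\subset(E+B_r)^\tau. \tag{11}$$

Let $w\ge0$ be $M$-Lipschitz and supported in $B_R$. Define
$$w^\tau(x)=\sup\{t\ge0:x\in\{w>t\}^\tau\},\qquad\sup\varnothing=0.$$
Commutation with increasing unions gives (R1).

A nonnegative function $w$ is $M$-Lipschitz exactly when $\{w>t+Mr\}+B_r\subset\{w>t\}$ for all $t\ge0$ and $r>0$. By (11), $w^\tau$ inherits this property. The distance bound above, applied to superlevel sets, now gives compact support and $|w^\tau-w|\le6MR\tau$. This is (R2).

Taking $w=\operatorname{dist}(\cdot,E^c)$ shows that $E^\tau$ is open. Fubini's theorem then gives $|E^\tau|=|E|$.

**Proof of (R3).** For bounded open sets $H,F$, monotonicity and preservation of volume give
$$|H^\tau\setminus F^\tau|\le|H^\tau|-|(H\cap F)^\tau|=|H\setminus F|. \tag{12}$$
For $k\ge0$ and $r>0$, the layer-cake formula gives
$$\int\Big(\sup_{x+B_r}w-w(x)-kr\Big)_+dx=\int_0^\infty\Big|\big(\{w>t+kr\}+B_r\big)\setminus\{w>t\}\Big|\,dt .$$
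By (R1), (11) and (12), the right side does not increase when $w$ is replaced by $w^\tau$. Divide by $r$ and let $r\to0$. Lipschitz functions are differentiable a.e., so dominated convergence yields
$$\int(|\nabla w^\tau|-k)_+\le\int(|\nabla w|-k)_+ .$$
Every $G$ in (R3) has the form $G(r)=\int_{[0,\infty)}(r-k)_+\,dm(k)$ for a nonnegative measure $m$. Integrating in $k$ proves (R3). ∎
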